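\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\enrs}{e_{n,r,s}}
\newcommand{\gnrs}{g_{n,r,s}}
\newcommand{\Lnrs}{\Lambda_{n,r,s}}

\begin{document}

\title[Fat flats and Waldschmidt constants]{Fat flats, stars and bars and Waldschmidt constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska bounded the Waldschmidt
constant of $s$ disjoint $r$-planes in $\pr^n$ by the unique root in
$[1,\infty)$ of a certain polynomial. We give a short proof of their theorem,
consisting of one count of monomials and the monotonicity of one function.
The same count proves their Conjecture B for all $r$.
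\end{abstract}

\maketitle

\section{Introduction}

The Nagata Conjecture \cite{Nag} says that, for ten or more very general points
in the plane, counting conditions gives the asymptotically correct least degree
of a curve with high multiplicity at the points. (A proof over $\mathbb{C}$ has
recently been announced; see \cite{Eckl}.) Guardo, Harbourne and Van Tuyl
\cite[Section 5]{GHVT} carried out the analogous count for lines in $\pr^3$, and
Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska \cite{DHST} did so for linear
subspaces of any dimension.

Write $\alpha(J)$ for the smallest degree in which a homogeneous ideal $J\neq0$
is nonzero, and $J^{(m)}$ for its $m$th symbolic power. The
\emph{Waldschmidt constant} of $J$ is
\[
\gamma(J)=\inf_{m\geq1}\frac{\alpha(J^{(m)})}{m}.
\]
The main theorem of \cite{DHST} concerns the ideal $I$ of $s$ disjoint
$r$-planes in $\pr^n$. It states that the leading coefficient $\Lnrs(\tau)$ of
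the Hilbert polynomials of the ideals $I^{(m)}$, in a sense recalled below, has
exactly one root $\gnrs\geq1$, and that
\[
\gamma(I)\leq\enrs\leq\gnrs,
\]
where $\enrs$ is the value of $\gamma(I)$ predicted by counting conditions.

The work in \cite{DHST} lies in finding $\Lnrs$ and locating its roots. The
number of conditions imposed by an $r$-plane of multiplicity $m$ is written
there as a sum of $m$ terms, whose growth in $m$ is not apparent. The authors
therefore identify the Hilbert polynomial by Serre vanishing, cut with a general
hyperplane, and derive a tower of differential equations. They integrate $r$
times to obtain $\Lnrs$, and then follow the roots up the tower by induction.
Later, Dumnicki, Szpond and Tutaj-Gasi\'nska \cite{DST} related $\Lnrs$ to volumes
of limiting shapes, and Dumnicki, Farnik and Tutaj-Gasi\'nska \cite{DFT} bounded
Waldschmidt constants of more general ideals by roots of derivatives of similar
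polynomials. Those two papers use generic initial ideals, and they do not reprove
the uniqueness of the root or the bound on $\enrs$.

We count the same monomials with a sum of $r+1$ terms instead. Then $\Lnrs$ can
be read off, and its coefficients as a polynomial in $\tau-1$ change sign at
most once. No cohomology, hyperplane section, differential equation or induction
is needed. The tools are classical. The count uses stars and bars
\cite[Section II.5]{Fel}, and it amounts to the known relation between the negative
hypergeometric and hypergeometric distributions \cite{EoM}. The root is located
by the usual argument for Descartes' rule of signs with one sign change.
The formula \eqref{eq:Lambda} for $\Lnrs$ is due to \cite{DHST}, and the
concluding dimension count is the standard one, used in \cite{GHVT,DHST}.
We assume no result from these sources.

Section 2 contains the whole proof of the theorem, stated as
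Theorem \ref{thm:main}. Section 3 is an application: we show that
$\enrs=\gnrs$ for $s\gg0$. This is Conjecture B of \cite{DHST}, which is proved
there for $r\leq1$.

\section{Hilbert functions of fat flats}

Fix integers $0\leq r<n$ and $s\geq1$, and put $R=k[x_0,\ldots,x_n]$ with $k$ an
algebraically closed field. If $I$ is the ideal of a union of distinct
$r$-planes $L_1,\ldots,L_s\subset\pr^n$, then $I^{(m)}=\bigcap_i I(L_i)^m$.
For one $r$-plane $L$, let
\[
c_{n,r,m,t}=\dim_k\big(R/I(L)^m\big)_t
\]
be the number of conditions that multiplicity $m$ along $L$ imposes in degree $t$.

\begin{lemma}\label{lem:count}
For all integers $t\geq m\geq1$,
\begin{equation}\label{eq:count}
c_{n,r,m,t}=\sum_{j=0}^r\binom{t-m+r+1}{j}\binom{m+n-r-1}{n-j}.
\end{equation}
\end{lemma}

\begin{proof}
Choose coordinates with $I(L)=(x_0,\ldots,x_{n-r-1})$. We must count the
monomials $x_0^{a_0}\cdots x_n^{a_n}$ of degree $t$ with
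$a_0+\cdots+a_{n-r-1}\leq m-1$. Monomials of degree $t$ correspond bijectively to
rows of $t$ stars and $n$ bars:
\[
\underbrace{\ast\cdots\ast}_{a_0}\,\big|\,\underbrace{\ast\cdots\ast}_{a_1}\,\big|
\ \cdots\ \big|\,\underbrace{\ast\cdots\ast}_{a_n}.
\]
The $(n-r)$th bar is in place $a_0+\cdots+a_{n-r-1}+n-r$. So our condition says
that the first $m+n-r-1$ places hold at least $n-r$ bars, that is, that the
other $t-m+r+1$ places hold at most $r$ bars. The $j$th term of
\eqref{eq:count} counts the rows in which they hold exactly $j$.
\end{proof}

Following \cite{DHST}, set
\[
P_{n,r,s,m}(t)=\binom{t+n}{n}-s\,c_{n,r,m,t}\qquad(t\geq m\geq1),
\]
and define the \emph{expected Waldschmidt constant}
\[
\enrs=\inf\Big\{\frac tm:\ t,m\in\mathbb{Z},\ t\geq m\geq1,\ P_{n,r,s,m}(t)>0\Big\}.
\]
By \eqref{eq:count}, $P_{n,r,s,m}(t)$ is a polynomial in $t$ and $m$ of total
degree at most $n$. The polynomial $\Lnrs(\tau)$ is defined as the leading
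coefficient of $P_{n,r,s,m}(m\tau)$ with respect to $m$. Since the $j$th term of
\eqref{eq:count} has top degree part $(t-m)^jm^{n-j}/(j!\,(n-j)!)$, we have
$P_{n,r,s,m}(m\tau)=\Lnrs(\tau)m^n+O(m^{n-1})$ for fixed $\tau$, with
\begin{equation}\label{eq:Lambda}
n!\,\Lnrs(\tau)=\tau^n-s\sum_{j=0}^r\binom nj(\tau-1)^j .
\end{equation}

The main theorem of \cite{DHST} is the case of the following statement in which
$n\geq2r+1$ and the planes are disjoint.

\begin{theorem}\label{thm:main}
Let $0\leq r<n$ and $s\geq1$. Then $\Lnrs$ has exactly one root $\gnrs$ in
$[1,\infty)$, and the ideal $I$ of any $s$ distinct $r$-planes in $\pr^n$ satisfies
\[
\gamma(I)\leq\enrs\leq\gnrs.
\]
\end{theorem}

We treat the root first.

\begin{lemma}\label{lem:root}
There is a number $\gnrs\geq1$ such that $\Lnrs(\tau)$ has the same sign as
$\tau-\gnrs$ for all $\tau\geq1$.
\end{lemma}

\begin{proof}
Put $\tau=1+u$ in \eqref{eq:Lambda} and expand $(1+u)^n$. For $u>0$ this gives
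\[
\frac{n!\,\Lnrs(1+u)}{u^r}
=\sum_{j=r+1}^n\binom nju^{j-r}-(s-1)\sum_{j=0}^r\binom nj\frac1{u^{r-j}} .
\]
The first sum is strictly increasing and unbounded, and the second is
nonincreasing. Hence the right side increases strictly to $+\infty$.
If $s=1$, it is always positive and $\Lnrs(1)=0$, so we take $\gnrs=1$.
If $s>1$, then $\Lnrs(1)=(1-s)/n!<0$, so the right side is negative for small
$u$. It therefore has a unique zero $u_0>0$, and we take $\gnrs=1+u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:root} gives the first assertion. If $t\geq m\geq1$ and
$P_{n,r,s,m}(t)>0$, then the source of the linear map
\begin{equation}\label{eq:map}
R_t\longrightarrow\bigoplus_{i=1}^s\big(R/I(L_i)^m\big)_t
\end{equation}
has larger dimension than the target. Its kernel $(I^{(m)})_t$ is then nonzero,
so $\gamma(I)\leq t/m$. Thus $\gamma(I)\leq\enrs$.

If $\tau>\gnrs$ is rational, then $\tau>1$ and $\Lnrs(\tau)>0$. Hence
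$P_{n,r,s,m}(m\tau)>0$ for all large $m$, and choosing such an $m$ with
$m\tau\in\mathbb{Z}$ gives $\enrs\leq\tau$. Thus $\enrs\leq\gnrs$.
\end{proof}

\begin{remark}
Disjointness is needed only to interpret $P_{n,r,s,m}$ as the Hilbert polynomial
of $I^{(m)}$, which the proof does not use. For disjoint planes the cokernel of
$R\to\bigoplus_iR/I(L_i)^m$ is supported at the irrelevant ideal. So
\eqref{eq:map} is onto, and $\dim_k(I^{(m)})_t=P_{n,r,s,m}(t)$, for $t\gg0$.
\end{remark}

\begin{remark}
Dividing \eqref{eq:Lambda} by $\tau^n$ gives a meaning to the root. Toss $n$
times a coin that shows heads with probability $p$. Then $1/\gnrs$ is the value
of $p$ for which the probability of at least $n-r$ heads is $1/s$. For instance,
$g_{n,0,s}=\sqrt[n]{s}$, and $g_{2r+1,r,2}=2$ by the symmetry of a fair coin.
Both values are found in \cite{DHST} by calculation.
\end{remark}

\section{Conjecture B for all $r$}

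Conjecture B of \cite{DHST} predicts that $\enrs=\gnrs$ when $r\geq1$,
$n\geq2r+1$ and $s\gg0$. It was proved for lines in $\pr^3$ in
\cite[Section 5]{GHVT} and for lines in $\pr^n$ in \cite[Section 3]{DHST}, by
checking the signs of the lower order terms of $P_{n,r,s,m}(m\tau)$.
Lemma \ref{lem:count} lets us estimate these terms for every $r$.
Note that $r\geq1$ and $n\geq2r+1$ imply $n\geq r+2$.

\begin{theorem}\label{thm:B}
Let $r\geq0$ and $n\geq r+2$. Then $\enrs=\gnrs$ for all sufficiently large $s$.
\end{theorem}

\begin{proof}
Let $t\geq m\geq1$ be integers, and put $\tau=t/m$ and
$w(\tau)=\sum_{j=0}^r\binom nj(\tau-1)^j$. We claim that there is a constant
$A>0$, depending only on $n$ and $r$, such that
\begin{align}
n!\binom{t+n}{n}&\leq m^n\tau^n+Am^{n-1}\tau^{n-1},\label{eq:upper}\\
n!\,c_{n,r,m,t}&\geq m^nw(\tau)+m^{n-1}\big(\tau^r-A\tau^{r-1}\big).\label{eq:lower}
\end{align}
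The first estimate follows by expanding $(t+1)\cdots(t+n)$. For the second,
\eqref{eq:count} shows that $n!\,c_{n,r,m,t}-m^nw(t/m)$ is a polynomial in $t$ and
$m$ of total degree at most $n-1$ and of degree at most $r$ in $t$. Its
coefficient of $t^r$ comes only from $j=r$, and equals
\[
\binom nr\Big(m(m+1)\cdots(m+n-r-1)-m^{n-r}\Big).
\]
As $n-r\geq2$, this is at least $m^{n-r-1}$, so the terms containing $t^r$
contribute at least $m^{n-1}\tau^r$. Every other monomial $t^am^b=m^{a+b}\tau^a$
in the polynomial is at most $m^{n-1}\tau^{r-1}$. This proves \eqref{eq:lower}.

Put $T=(2^n+1)A$ and let $s\geq(T+n)^n$. By Theorem \ref{thm:main} it is enough to
show that $P_{n,r,s,m}(t)\leq0$ whenever $\tau\leq\gnrs$.

Suppose first that $\tau\leq T$. An $r$-plane imposes at least as many conditions
as one of its points, so $c_{n,r,m,t}\geq\binom{m+n-1}{n}\geq m^n/n!$. Hence
\[
n!\,P_{n,r,s,m}(t)\leq(t+n)^n-sm^n\leq\big((T+n)^n-s\big)m^n\leq0 .
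\]
Suppose now that $T<\tau\leq\gnrs$. Lemma \ref{lem:root} gives
$\tau^n\leq sw(\tau)\leq2^ns\tau^r$. Together with \eqref{eq:upper} and
\eqref{eq:lower}, this yields
\[
n!\,P_{n,r,s,m}(t)\leq m^{n-1}\big(A\tau^{n-1}-s\tau^r+sA\tau^{r-1}\big)
\leq sm^{n-1}\tau^{r-1}(T-\tau)<0.\qedhere
\]
\end{proof}

\begin{remark}
For the ideal $I$ of $s\gg0$ generic $r$-planes, Conjectures A and C of
\cite{DHST} predict $\gamma(I)=\enrs$ and $\gamma(I)=\gnrs$ respectively.
Theorem \ref{thm:B} shows that they are equivalent for $r\geq1$.
It does not decide whether they hold.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DFT}
M.\ Dumnicki, {\L}.\ Farnik and H.\ Tutaj-Gasi\'nska.
\emph{Asymptotic Hilbert polynomial and a bound for Waldschmidt constants},
arXiv:1511.07633.

\bibitem{DHST}
M.\ Dumnicki, B.\ Harbourne, T.\ Szemberg and H.\ Tutaj-Gasi\'nska.
\emph{Linear subspaces, symbolic powers and Nagata type conjectures},
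Adv.\ Math.\ 252 (2014), 471--491, arXiv:1207.1159.
References are to the version dated September 28, 2012, in which the main
theorem is Theorem 2.4.

\bibitem{DST}
M.\ Dumnicki, J.\ Szpond and H.\ Tutaj-Gasi\'nska.
\emph{Asymptotic Hilbert polynomial and limiting shapes},
arXiv:1407.0544.

\bibitem{Eckl}
T.\ Eckl.
\emph{Nagata's Conjecture: Proof and Formalization by Open AI},
arXiv:2612.02169.

\bibitem{EoM}
Encyclopedia of Mathematics.
\emph{Negative hypergeometric distribution},
\url{https://encyclopediaofmath.org/wiki/Negative_hypergeometric_distribution}.

\bibitem{Fel}
W.\ Feller.
\emph{An introduction to probability theory and its applications}, Vol.\ I,
3rd ed., Wiley, New York, 1968.

\bibitem{GHVT}
E.\ Guardo, B.\ Harbourne and A.\ Van Tuyl.
\emph{Asymptotic resurgences for ideals of positive dimensional subschemes of
projective space},
Adv.\ Math.\ 246 (2013), 114--127, arXiv:1202.4370.

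\bibitem{Nag}
M.\ Nagata.
\emph{On the 14-th problem of Hilbert},
Amer.\ J.\ Math.\ 81 (1959), 766--772.

\end{thebibliography}

\end{document}
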